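# Bounding the Lee-Yang edge singularities in QCD via the positivity of the partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the positivity of the canonical weights of QCD to constrain the Lee-Yang edge singularities without a truncation or a Padé ansatz. We derive linear inequalities on the baryon number cumulants whose violation proves that the partition function vanishes inside a given rectangle of the complex $\mu_B$ plane. When the lowest zeros end at an edge singularity, the resulting bounds converge monotonically to its position. We also show that scaling at real $\mu_B$ forces the zeros onto the critical end point at least as fast as $(T-T_{CEP})^{\beta\delta}$. For the quark gap equation with an ordinary end point, we obtain the form of the trajectory to all orders, with exponent exactly $3/2$.

## 1 Introduction

Locating the critical end point (CEP) is a central problem in the study of the QCD phase structure. Lattice QCD finds a crossover at vanishing baryon chemical potential [1], but the sign problem blocks simulations near $\mu_B\approx600$ MeV, where functional methods place the CEP [2]. One way around this is to follow the zeros of the partition function at complex $\mu_B$ [3]. They end at the Lee-Yang edge (LYE) singularities, which are expected to pinch the real axis at the CEP [4].

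Wan, Lu, Gao and Liu [5] computed the LYE trajectory from a truncated Dyson-Schwinger equation (DSE). They observed numerically that it meets the real axis at the CEP, fitted the exponent $\beta\delta\approx1.37$, and tested extrapolations towards the CEP. Other studies use rational approximations to lattice data [6–9], chiral scaling [10], complex temperatures [11], ratios of zeros [12] or effective models [13].

To our knowledge, none of these methods gives a guaranteed bound on the position of a singularity. Ref. [8] finds that the real part of the estimated zero depends on the approximant, and that noisy hadron resonance gas (HRG) data also produce poles. In Ref. [9] the pole pattern at $T=108$ MeV cannot be distinguished from that of analytic mock data.

Here we replace these estimates by proved statements:

1. Finitely many cumulants can certify a zero in a prescribed rectangle (Theorem 1).
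2. The bounds converge to both coordinates of the edge, with a rate for the imaginary part (Theorem 2).
3. The approach of the zeros to the CEP follows from scaling on the real axis alone (Theorem 3).
4. The DSE trajectory has exponent $3/2$, so the value in Ref. [5] is not asymptotic (Theorem 4).

Our starting point is a reflection argument of Michelen and Sahasrabudhe [14] and of Eremenko and Fryntov [15]. They used it for central limit theorems and obtained cumulant estimates with non-optimal constants. We extend it to the full zero-free width and account exactly for distant zeros. This yields the sharp constants, the hierarchy and its converse. Moment bounds on the edge are classical for Ising ferromagnets [16], where the zeros are known to lie on a line. No such property is assumed here.

Sec. 2 sets up the framework and Sec. 3 derives the bounds. Sec. 4 treats the trajectory near the CEP. Sec. 5 examines the DSE truncation and our assumptions, and Sec. 6 gives a summary.

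## 2 The partition function and the moment scheme

We fix $T$, set $\mu_Q=\mu_S=0$, and write $z=x+iy=\mu_B/T$ and $v=VT^3$. The partition function is a sum over the baryon number $\ell$,

$$Z(z)=\sum_{\ell\in\mathbb Z}Z_\ell\,e^{\ell z},\qquad Z_\ell\ge0, \tag{1}$$

which we take to converge for all $z$. Positivity gives

$$|Z(x+iy)|\le Z(x). \tag{2}$$

Let $p=v^{-1}\ln Z$ and $n=p'$. The cumulants at a real base point $x_0$ are $\chi_j=p^{(j)}(x_0)$, and $r_j=\chi_j/\chi_2$.

Our only other input is a crude bound on the real pressure,

$$p(x_0+R)+p(x_0-R)-2p(x_0)\le D(R),\qquad R\geq 0, \tag{3}$$

with $D$ continuous, polynomially bounded and independent of $V$. For three free massless flavours at $x_0=0$, the left side equals $R^2/3+R^4/(54\pi^2)$.

We test for zeros in the rectangles

$$\mathcal R(L,b)=\{|x-x_0|<L,\ |y|<b\},\qquad k\equiv\pi/b. \tag{4}$$

A finite $L$ is essential, because colour superconductivity is expected to give a real transition at very large $\mu_B$ for any $T$ [17].

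At infinite volume we assume that $p$ converges on the real axis. We call a rectangle *zero-free* if it has no zeros along some sequence $V\to\infty$. Otherwise it *contains zeros* for all large $V$. In a zero-free rectangle, Eq. (2) and Vitali's theorem show that $p$ converges locally uniformly to a holomorphic function with $\mathrm{Re}\,p(x+iy)\le p(x)$ [3].

### The moments

We expand the density as

$$n(z)-n(x_0)=\frac2k\sum_{j\ge0}(-1)^jM_j\tanh^{j+1}\frac{k(z-x_0)}2. \tag{5}$$

Each $M_j$ is a linear combination of $\chi_2,\dots,\chi_{j+2}$:

$$\begin{aligned}
&M_0=\chi_2,\qquad M_1=-\frac{\chi_3}{k},\qquad M_2=\frac{\chi_2}3+\frac{2\chi_4}{3k^2},\\
&M_4=\frac{\chi_2}5+\frac{2\chi_4}{3k^2}+\frac{2\chi_6}{15k^4},\\
&M_6=\frac{\chi_2}7+\frac{28\chi_4}{45k^2}+\frac{2\chi_6}{9k^4}+\frac{4\chi_8}{315k^6}.
\end{aligned} \tag{6}$$

At $x_0=0$ the odd moments vanish by charge conjugation. For a polynomial $q(t)=\sum_jq_jt^j$ we set $\mathcal L[q]=\sum_jq_jM_j$.

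The function

$$t(z)=\coth\frac{k(x_0-z)}2=\frac{1+e^{k(z-x_0)}}{1-e^{k(z-x_0)}} \tag{7}$$

maps $\mathcal R(L,b)$ conformally onto the complement, in the Riemann sphere, of

$$K=[-1,1]\cup\{|t-1|\le e^{-kL}|t+1|\}\cup\{|t+1|\le e^{-kL}|t-1|\}.$$

The lines $y=\pm b$ go to $(-1,1)$, and the points with $|x-x_0|\ge L$ go to the two small discs. We write $\|q\|=\max_K|q|$.

### Reflection and a sum rule

For the rest of this section, let the sum (1) be finite, with no zero on the line $y=b$. Let $a=x_a+iy_a$ run over the finitely many zeros in the strip $S=\{0<y<b\}$, counted with multiplicity. The Poisson kernel of the upper side of $S$ is

$$P(x,a)=\frac k{2\pi}\,\frac{\sin ky_a}{\cosh k(x-x_a)+\cos ky_a}.$$

We claim that

$$\rho(x)\equiv\frac1\pi\,\mathrm{Im}\,n(x+ib)+\frac1v\sum_aP(x,a)\ \ge\ 0. \tag{8}$$

To see this, put $u=v^{-1}\ln|Z|$ and

$$W(z)=u(z)-u(\bar z+2ib)+\frac1v\sum_a\ln\left|\frac{e^{kz}-e^{k\bar a}}{e^{kz}-e^{ka}}\right|.$$

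The last sum consists of Green functions of $S$. It vanishes on $\partial S$ and cancels the singularities of $u(z)$. The reflected term is superharmonic, so $W$ is superharmonic in $S$.

On $y=0$ we have $W\ge0$ by Eq. (2), and on $y=b$ we have $W=0$. Also $W\to0$ as $|x|\to\infty$, where one term dominates $Z$. The minimum principle gives $W\ge0$ in $S$, and hence $\partial_yW\le0$ on $y=b$. Since $\partial_yu=-\mathrm{Im}\,n$, this derivative equals $-2\pi\rho$, which proves Eq. (8).

Next let $q$ be a real polynomial and $f(z)=[1-t(z)^2]\,q(t(z))$. This function has period $2ib$, decays exponentially as $|x|\to\infty$, and has its only pole in $|y|\le b$ at $x_0$. We integrate $nf$ around the strip $|y|<b$.

The poles of $n$ at $a$ and $\bar a$ have residue $1/v$. Near $x_0$ we have

$$f\,dz=-\frac2k\,q(t)\,dt,\qquad n-n(x_0)=-\frac2k\sum_jM_jt^{-j-1}.$$

A small circle around $x_0$ maps to a large clockwise circle in $t$, so the residue there is $-4\mathcal L[q]/k^2$. Using Eq. (8) for the boundary term, we obtain

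$$\frac4{k^2}\mathcal L[q]=\int\rho(x)f(x+ib)\,dx+\frac1v\sum_a\Big[2\,\mathrm{Re}f(a)-\int P(x,a)f(x+ib)\,dx\Big]. \tag{9}$$

## 3 Bounds on the Lee-Yang edge singularities

**Theorem 1.** *Assume Eqs. (1) and (3), at finite or infinite volume. If $\mathcal R(L,b)$ is zero-free, then every real polynomial $q$ that is nonnegative on $[-1,1]$ satisfies*

$$\mathcal L[q]\ \ge\ -\epsilon\,\|q\|, \tag{10}$$

*where*

$$\epsilon=\frac{k^2}{16\ln2}\int_L^\infty|\psi'(d)|\,D(2d+2b)\,\mathrm dd,\qquad \psi(d)=\frac{3+d/b}{\sinh^2(kd/2)}. \tag{11}$$

The term $\epsilon$ is $e^{-kL}$ times a polynomially bounded factor. The pressure bound therefore hardly matters once $L$ is several times $b$.

*Proof.* Start with a finite sum as in Sec. 2. The first term of Eq. (9) is nonnegative. Every zero in $S$ has $d_a=|x_a-x_0|\ge L$, so $t(a)\in K$ and

$$|f(a)|\le\frac{\|q\|}{\sinh^2(kd_a/2)}.$$

On the upper side of $S$ we have $f\le\|q\|\,\mathrm{sech}^2[k(x-x_0)/2]$. With $\xi=a-x_0$,

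$$\int P(x,a)\,\mathrm{sech}^2\frac{k(x-x_0)}2\,dx=\frac1b\,\mathrm{Im}\Big[\frac2k\coth\frac{k\xi}2-\frac{\xi}{\sinh^2(k\xi/2)}\Big].$$

Indeed, the poles at $\xi=0$ cancel, so both sides are bounded harmonic functions on $S$ with the same boundary values. The coth term has negative imaginary part in $S$. The integral is therefore at most $(1+d_a/b)/\sinh^2(kd_a/2)$, and

$$\mathcal L[q]\ge-\frac{k^2}{4v}\,\|q\|\sum_a\psi(d_a). \tag{12}$$

Let $\mathcal N(d)$ count the zeros in $S$ with $d_a\le d$. These zeros and their conjugates lie within $d+b$ of $x_0$. Jensen's formula on the circle of radius $2(d+b)$, together with Eq. (2) and the convexity of $p$, gives

$$2\,\mathcal N(d)\ln2\le\frac v2\,D(2d+2b).$$

Since $\psi$ decreases, $\sum_a\psi(d_a)=\int_L^\infty|\psi'|\,\mathcal N\,\mathrm dd$. Inserting this in Eq. (12) gives Eq. (10).

For an infinite sum, truncate Eq. (1) to $|\ell|\le J$. The truncations converge locally uniformly and obey Eq. (3) with $D+o(1)$. For large $J$ they have no zeros in a slightly smaller rectangle $\mathcal R(L',b')$. We choose $b'$ different from the countably many heights of their zeros.

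Now let $J\to\infty$, and then $(L',b')\to(L,b)$. Both sides of Eq. (10) are continuous in these limits. Finally, the cumulants converge along a zero-free sequence of volumes, which covers $V=\infty$. ∎

### The lowest orders

As $L$ grows, $\epsilon\to0$ and $K$ shrinks to $[-1,1]$. The choices $q=1-t^2$ and $q=(t-c)^2$, optimised over real $c$, then give

$$k^2\ \ge\ \max\{\,r_4,\ 3r_3^2-2r_4\,\}. \tag{13}$$

At $x_0=0$, the choices $t^2(1-t^2)$, $(t^2-c)^2$ and $t^2(t^2-c)^2$ give, respectively,

$$k^4\ge r_6,\qquad 2k^4+5r_4k^2+3r_6\ge10r_4^2,\qquad M_2M_6\ge M_4^2. \tag{14}$$

A strict violation of any of these forces a zero with $|y|<b$, in a window $L$ that can be read off from Eq. (11).

In particular, suppose that $2+5r_4+3r_6<10r_4^2$ at $\mu_B=0$. Then there are zeros below every height greater than

$$b=\frac{2\pi}{\big(\sqrt{105r_4^2-24r_6}-5r_4\big)^{1/2}}\ <\ \pi. \tag{15}$$

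The Boltzmann HRG has $r_4=r_6=1$ and sits exactly on the boundary of this criterion. For a fixed $q$ the test is linear in the cumulants, so statistical errors propagate linearly.

As an illustration, take $(\chi_2,\chi_4,\chi_6)=(0.1,\,0.07,\,-0.1)$. These are not data, but $r_4<1$ and $r_6<0$ are the features found near the crossover [18]. Take $b=2.8$, $L=25$ and $D=R^2+R^4/100$, which is at least three times the free value. For $q=(t^2-0.704)^2$ one finds

$$\mathcal L[q]\approx-9\times10^{-4},\qquad \epsilon\|q\|<10^{-6}.$$

Such cumulants would thus certify a zero with $|\mathrm{Im}\,\mu_B|<2.8\,T$ and $|\mathrm{Re}\,\mu_B|<25\,T$.

The inequalities can also be read in the other direction. At $T=120$ MeV, Ref. [5] finds the edge at an imaginary quark chemical potential $0.062\,\pi T$, which corresponds to $k\approx5.4$. If the lowest zeros of QCD lie at that height, Eq. (13) confines the kurtosis ratio to $-14.5\lesssim r_4\lesssim29$ at all real $\mu_B$ well inside the window.

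### Sharpness

Suppose that $\mathcal L[q]\ge0$ for all $q$ of degree at most $N$ that are nonnegative on $[-1,1]$. By the truncated moment theorem [19], $M_0,\dots,M_N$ are then the moments of a finite positive measure $\sum_i\nu_i\delta_{t_i}$ on $[-1,1]$.

For $|t_i|<1$, write $t_i=\tanh[k(x_0-x_i)/2]$. The addition formula for tanh shows that the cumulants $\chi_2,\dots,\chi_{N+2}$ are reproduced, as $v\to\infty$, by

$$Z=\prod_i\big(1+e^{k(z-x_i)}\big)^{\lfloor vg_i\rfloor},\qquad g_i=\frac{4\nu_i}{k^2(1-t_i^2)}. \tag{16}$$

Atoms at $\pm1$ are reached as limits. Eq. (16) describes free fermions of baryon number $k$, whose lowest zeros lie exactly at $|y|=b$. For integer $k$ it has the form (1). In that case the $L\to\infty$ inequalities cannot be improved at any order.

### Convergence to the edge

We call $(L,b)$ *excluded at order $N$* if Eq. (10) fails for some admissible $q$ of degree at most $N$. This depends only on $\chi_2,\dots,\chi_{N+2}$ and $D$. Let $b_N(L)$ be the infimum of the excluded $b$ at fixed $L$, and define $L_N(b)$ likewise. Both are non-increasing in $N$.

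**Theorem 2.** *Let $V=\infty$ and $a_c=x_c+iy_c$, with $y_c>0$ and $|x_c-x_0|<L$. Suppose that $\mathcal R(L,b)$ is zero-free for every $b<y_c$, and that $n$ is singular at $a_c$.*

*(a) The bounds $b_N(L)$ decrease to $y_c$.*

*(b) Suppose that the edge is a power law, in the sense that $|n^{(j)}(a_c-i\eta)|\ge C_j\eta^{\sigma-j}$ with $C_j>0$ for each $j\ge1$ and small $\eta>0$. Then $b_N(L)-y_c=O(N^{-1+\kappa})$ for every $\kappa>0$.*

*(c) Suppose that, in the closure of $\mathcal R(L,y_c)$, zeros accumulate only at points with $|x-x_0|=|x_c-x_0|$. Then*

$$\lim_{b\downarrow y_c}\ \lim_{N\to\infty}L_N(b)=|x_c-x_0|.$$

*Proof.* Suppose that $(L,b)$ is not excluded at order $N$, where $N=\infty$ is allowed. Applying Eq. (10) to $\|q\|\pm q$ gives $|\mathcal L[q]|\le(\chi_2+2\epsilon)\|q\|$ for all real $q$ of degree at most $N$.

By the Hahn-Banach theorem there is a complex measure $\nu$ on $K$, of total variation at most $2(\chi_2+2\epsilon)$, with moments $M_0,\dots,M_N$. The function

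$$n_N(z)=n(x_0)+\frac2k\int_K\frac{d\nu(s)}{s-t(z)} \tag{17}$$

is holomorphic in $\mathcal R(L,b)$, and $n_N-n=O((z-x_0)^{N+2})$. Koebe's quarter theorem, applied to the exponential in Eq. (7), gives $|s-t(z)|\ge c\,\mathrm{dist}(z,\partial\mathcal R)$. Hence

$$|n_N(z)|\le \frac{C}{\mathrm{dist}(z,\partial\mathcal R)}, \tag{18}$$

with $C$ independent of $N$ and locally uniform in $b$.

(a) Theorem 1 gives $b_N\ge y_c$. If some $b>y_c$ were never excluded, $n_\infty$ would continue $n$ holomorphically to $a_c$. This is impossible.

(b) Put $h=\tfrac12\min(b_N-y_c,1)$ and assume $h>0$. Construct $n_N$ for $b=y_c+h$, which is not excluded. By Theorem 1 and the case $N=\infty$, the function $n$ itself obeys Eq. (18) in $\mathcal R(L,y_c)$. The Schwarz lemma in $\mathcal R(L-\eta,y_c-\eta)$ then gives

$$|n-n_N|\le C\eta^{-1}e^{-NG},$$

where $G$ is the Green function of that rectangle with pole at $x_0$.

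Away from the corners, $G$ vanishes linearly at the upper side, uniformly for small $\eta$. So $G\ge c\eta$ on the disc of radius $\eta$ around $z_\eta=a_c-3i\eta$.

Fix $j>\sigma$ and take $\eta=A\ln N/N$ with $cA>j+2$. Cauchy's estimate gives $n^{(j)}(z_\eta)-n_N^{(j)}(z_\eta)\to0$, while Eq. (18) gives $|n_N^{(j)}(z_\eta)|\le Ch^{-j-1}$. Therefore $\eta^{\sigma-j}\le Ch^{-j-1}$, that is,

$$h\le C\eta^{(j-\sigma)/(j+1)}.$$

Taking $j$ large proves the claim.

(c) If $L'>|x_c-x_0|$ and $b>y_c$, then $(L',b)$ is excluded at some order, as in (a). If $L'<|x_c-x_0|$, compactness shows that $\mathcal R(L',b)$ is zero-free for $b$ slightly above $y_c$. In that case $L_N(b)\ge L'$ for all $N$. ∎

## 4 Analysing the approach to the critical end point

Extrapolations of the LYE trajectory assume that critical scaling continues to complex $\mu_B$. Here we assume scaling only on the real axis.

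Let $\tau=T-T_{CEP}>0$, let $x_\tau$ be the crossover value of $\mu_B/T$, and let $w_\tau=c_2\tau^{\beta\delta}/T_{CEP}$ be the width of the crossover. Scaling means that, for some $A_\tau>0$ and real $B_\tau$,

$$\Phi_\tau(X)\equiv\frac{p(x_\tau+w_\tau X)-p(x_\tau)-B_\tau X}{A_\tau}\ \longrightarrow\ \Phi(X),\qquad X\in\mathbb R, \tag{19}$$

as $\tau\to0$. Here $\Phi$ is the universal scaling function. We normalise $c_2$ so that the edge singularities of $\Phi$ lie at $X=\pm i$.

**Theorem 3.** *Assume Eqs. (1) and (19). For every $\kappa>0$ and all small enough $\tau$, the rectangle*

$$|x-x_\tau|<\kappa w_\tau,\qquad|y|<(1+\kappa)\,w_\tau \tag{20}$$

*contains zeros. Moreover, Eq. (19) extends to complex $X$ in any fixed rectangle centred at $X=0$ that remains zero-free.*

*Proof.* Take a rectangle in $X$ that is zero-free along a sequence $\tau\to0$. There each $\Phi_\tau$ is holomorphic, and Eq. (2) gives

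$$\mathrm{Re}\,\Phi_\tau(X+iY)\le\Phi_\tau(X).$$

The right side is locally bounded, because convex functions that converge pointwise converge locally uniformly. The theorems of Vitali and Hurwitz, applied to $e^{\Phi_\tau}$, show that $\Phi_\tau$ converges to a holomorphic continuation of $\Phi$.

This proves the second claim. The rectangle (20) contains $X=i$, where no such continuation exists, and this proves the first. ∎

The coincidence observed in Ref. [5] thus holds in full QCD whenever a CEP with the scaling (19) exists. Furthermore, if the height of the lowest zeros near the CEP behaves as $\tau^\Delta$, then

$$\Delta\ge\beta\delta. \tag{21}$$

The value $\Delta=1.37$ is therefore incompatible with both mean-field scaling ($\beta\delta=3/2$) and 3d Ising scaling ($\beta\delta\approx1.56$).

Already the fourth-order bound has the right scaling. At the maximum of $\chi_2$ we have $\chi_3=0$ and $\chi_4<0$. Up to the exponentially small term (11), Eq. (13) then reads

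$$\frac{\mathrm{Im}\,\mu_{LYE}}{T}\le\pi\sqrt{\frac{\chi_2}{2|\chi_4|}}. \tag{22}$$

When the cumulants scale according to Eq. (19), the right side is proportional to $\tau^{\beta\delta}$ and vanishes exactly at $T_{CEP}$.

The mean-field equation of state $z=n+n^3$ shows how the hierarchy behaves. Its inverse is $n=z-z^3+3z^5-12z^7+\dots$, so $r_4=-6$, $r_6=360$ and $r_8=-60480$. Table 1 lists the resulting bounds. For the last one, $k=5$ gives $M_2M_6\approx0.01254<M_4^2\approx0.01364$.

**Table 1.** Upper bounds on the height of the mean-field edge.

| Highest cumulant | Inequality | Height |
|---|---|---|
| $\chi_4$ | $k^2\ge-2r_4$ | $\pi/\sqrt{12}\approx0.91$ |
| $\chi_6$ | $k^4\ge r_6$ | $\pi/360^{1/4}\approx0.72$ |
| $\chi_8$ | $M_2M_6\ge M_4^2$ | $\pi/5\approx0.63$ |
| exact edge | | $2/\sqrt{27}\approx0.385$ |

## 5 Analysis of the truncation and of the assumptions

A truncated DSE need not come from positive weights, so we treat it separately. The method is the standard analysis of a cusp bifurcation [20]. The exponent $3/2$ is the expected mean-field value [4], and $1.494(1)$ was found numerically in a nonlocal NJL model [13]. Our purpose is to cover the scheme of Ref. [5] and to control all corrections.

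Consider the gap equation for the quark dressing functions $(A,B,C)$ on a finite momentum and Matsubara grid, with nonvanishing propagator denominators. Write

$$\mu_B=\mu_{B,CEP}+\xi+\zeta,$$

with $\xi$ real and $\zeta$ imaginary. The equation is analytic in the dressing functions and in $(\tau,\xi,\zeta)$. This remains true when only the real part of the thermal gluon mass is kept, as in Ref. [5], because $\mathrm{Re}\,\mu_B^2=(\mu_{B,CEP}+\xi)^2+\zeta^2$.

Suppose that the linearised equation has a single zero mode at the CEP, with amplitude $s$. Eliminating the other modes by the implicit function theorem leaves one analytic equation, $g(s;\tau,\xi,\zeta)=0$. Its Taylor coefficients can be chosen real, since complex conjugation combined with $\omega_n\to-\omega_n$ is a symmetry. The LYE singularities are the solutions of $g=g_s=0$.

We call the CEP *ordinary* if, at the origin, $g=g_s=g_{ss}=0$ and

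$$g_3\equiv\frac{g_{sss}}6\ne0,\qquad g_\xi g_\zeta\ne0,\qquad\frac{\vartheta}{g_3}>0.$$

Here $\vartheta=g_{s\tau}-c_1g_{s\xi}$ and $c_1=g_\tau/g_\xi$. The last condition places the crossover at $\tau>0$.

**Theorem 4.** *Near an ordinary CEP, the edges for $\tau>0$ are exactly*

$$\mu_{LYE}=\mu_{B,CEP}-c_1\tau+\tau^2U(\tau)\pm i\,\tau^{3/2}Q(\tau), \tag{23}$$

*where $U$ and $Q$ are convergent real power series and*

$$Q(0)=\frac{2|\vartheta|}{3|g_\zeta|}\sqrt{\frac{\vartheta}{3g_3}}. \tag{24}$$

*Proof.* Since $\xi$ is real and $\zeta$ is imaginary, $g=0$ gives $|\xi|+|\zeta|=O(\tau+|s|^3)$. Then $g_s=0$ gives $s=O(\tau^{1/2})$, and $g=0$ gives $|\xi+c_1\tau|+|\zeta|=O(\tau^{3/2})$. All nearby edges therefore have the form

$$\tau=\lambda^2,\qquad s=\lambda\hat s,\qquad\xi=-c_1\lambda^2+\lambda^3X,\qquad\zeta=i\lambda^3Y,$$

with $\hat s$ bounded and $X,Y$ real and bounded. The functions $g/\lambda^3$ and $g_s/\lambda^2$ are analytic in these variables. At $\lambda=0$ the equations become

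$$g_\xi X+ig_\zeta Y+\vartheta\hat s+g_3\hat s^3=0,\qquad\vartheta+3g_3\hat s^2=0.$$

Their two solutions have $\hat s=\pm i\sqrt{\vartheta/3g_3}$, $X=0$ and $|Y|=Q(0)$. The real Jacobian is block triangular and invertible. Each solution thus extends uniquely to a real-analytic branch in $\lambda$.

The map $(\lambda,\hat s,X,Y)\to(-\lambda,-\hat s^*,-X,Y)$ preserves the equations and fixes both initial solutions. By uniqueness, $X$ is odd and $Y$ is even in $\lambda$, which is Eq. (23). ∎

This has three consequences.

- The local exponent is $3/2+\tau Q'/Q$. Its limit does not depend on the vertex parameters, and a fitted value of $1.37$ can only be an effective one.
- The function $|\mathrm{Im}\,\mu_{LYE}|^{2/3}$ is analytic in $T$, with a simple zero at $T_{CEP}$. By the interpolation remainder formula, a polynomial of degree $m\ge1$ through $m+1$ temperatures within $\tau$ of $T_{CEP}$ locates that zero with error $O(\tau^{m+1})$.
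- A holomorphic scheme has $g_\zeta=g_\xi$. Dropping the imaginary part of the gluon mass therefore multiplies $Q(0)$ by $|g_\xi/g_\zeta|$. This is the coefficient from which Ref. [5] infers the CEP.

We have not checked the nondegeneracy conditions numerically for the parameters of Ref. [5].

### Limitations

The bounds of Sec. 3 are one-sided, and this cannot be avoided. For a charge-symmetric $Z$, choose $x_1>|x_0|$ and a number $n_1$ larger than the slopes of $p$ at $x_1$. Add to $Z$ the positive term

$$2e^{v[p(x_1)-n_1x_1]}\cosh(\lfloor n_1v\rfloor z).$$

The limiting pressure becomes $\max\{p(x),\,p(x_1)+n_1(|x|-x_1)\}$. It has the same cumulants at $x_0$, but a first-order transition at $x_1$. Cumulants at one point can therefore never prove the absence of zeros without further input.

The bounds concern the lowest zeros in the window, whatever their physical origin. The constant $c$ in the proof of Theorem 2(b) is exponentially small in $|x_c-x_0|/y_c$. We thus expect data at $\mu_B=0$ to converge slowly for an edge close to the CEP, in line with the numerical experience of Ref. [5]. Finally, for a lattice action without a positive transfer matrix, Eq. (1) is guaranteed only in the continuum limit.

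## 6 Summary

We have shown that the positivity of the canonical weights, with a crude bound on the pressure, turns baryon number cumulants into certified bounds on the Lee-Yang zeros of QCD. The bounds hold in any volume, need no ansatz for the analytic continuation, and are optimal at heights $\pi T/k$ with integer $k$. When the lowest zeros end at an edge, they converge to its position.

We have also proved that scaling on the real axis drives the zeros onto the CEP at least as fast as $\tau^{\beta\delta}$. For the gap equation with an ordinary CEP, the trajectory has a convergent expansion with exponent $3/2$, which permits extrapolations of arbitrarily high order near the CEP.

We have not analysed lattice data, and we do not obtain a numerical value for the CEP. The natural next step is to apply Eq. (10) to the existing cumulants through tenth order [8], with their covariance.
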